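\documentclass[]{article}

\usepackage{amssymb,amsmath,amsopn,amsthm,mathrsfs,enumitem}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}

\renewenvironment{proof}{\noindent {\bf{Proof.}}}{\hspace*{3mm}{$\Box$}{\vspace{9pt}}}

\newcommand{\A}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
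\DeclareMathOperator{\im}{im}

\begin{document}

\title{A dimension theory for rigid abelian tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in an abelian rigid symmetric monoidal category no non-zero object has class zero in the Grothendieck group. We assume no chain condition, no finiteness of hom-groups and no base field. It follows that every such category has an additive length function, with values in a totally ordered abelian group, which is positive on all non-zero objects.

In the same generality we show that every endomorphism which is a monomorphism is invertible, that Fitting's lemma holds and that indecomposable objects have local endomorphism rings.

The proofs rest on a pigeonhole principle and an induction principle for \'etale algebras, which replace induction on length.
\end{abstract}

\section{Introduction}

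In \cite{W20}, Wagstaffe refines the anti-equivalence of Prest and Rajani \cite{PR10} to one between the 2-category $\mathbb{ABEX}^{\otimes}$ of skeletally small abelian categories with an exact symmetric tensor product and a 2-category $\mathbb{DEF}^{\otimes}$ of definable categories. One would like to know what the monoidal structure forces on the underlying abelian category, and hence on the definable category. Exactness alone forces little. Every skeletally small abelian category which is linear over a field embeds exactly in a category of vector spaces of bounded cardinality, and this is an object of $\mathbb{ABEX}^{\otimes}$. This paper concerns the objects of $\mathbb{ABEX}^{\otimes}$ which are rigid. We call them tensor categories. They include the functor categories of \cite{W20} when the finitely presented objects have duals, and the universal categories of Barbieri-Viale and Kahn \cite{BVK22}, such as the one attached to Chow motives.

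A vector space has a dual exactly when it is finite-dimensional. However, the objects of a tensor category need not have finite length (\cite{D90}, 2.19), and Coulembier and Sherman have shown that this can happen even when all hom-spaces are finite-dimensional (\cite{CS26}, Proposition A.1). Finite length is therefore usually imposed as an axiom, or deduced from a further hypothesis such as Schur-finiteness in characteristic zero (\cite{D02}, Proposition 0.5). So we ask: In what sense are the objects of an \emph{arbitrary} tensor category finite? As far as we know, it has not previously been settled whether a non-zero object can satisfy $X\cong X\oplus X$.

Our main result, Theorem \ref{main}, is that a non-zero object of a tensor category $\A$ has non-zero class in $K_0(\A)$. Equivalently, there is a function $\ell$ from the objects of $\A$ to a totally ordered abelian group which is additive on short exact sequences and positive on non-zero objects (Theorem \ref{length}). This is a substitute for the Jordan--H\"older theorem. We also prove Fitting's lemma for every endomorphism in every tensor category (Theorem \ref{fitting}). These results cannot be obtained from the finite-dimensional case by passing to ultraproducts (Section \ref{sec ultra}).

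The proof occupies Section \ref{sec main}. We first show that an endomorphism which is a monomorphism is invertible (Theorem \ref{mono}). For \'etale algebras, viewed as sets, this is the pigeonhole principle. From it we derive an induction principle for certain \'etale algebras, called clocks, which behave like possibly non-standard intervals $\{0,\ldots,n\}$. An additive relation can be iterated along a clock. The central step is to construct, from the relation itself, a clock long enough for the iteration to terminate (Theorem \ref{termination}). Finally, we show that an object of class zero would give an iteration which never terminates.

Several ingredients have precedents. The kernel used in Theorem \ref{mono} is modelled on the core of a ring \cite{BK72}. \'Etale algebras are treated as sets, for categories of finite length, in \cite{HS23}, and the link between Euler characteristics and pigeonhole principles is studied in \cite{KS00}. Filtrations obtained by iterating relations go back to \cite{GP68}. The relations in Section \ref{sec complete} are Lagrangian subalgebras of the kind considered in \cite{EL06}.

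Section \ref{sec cons} contains the consequences for length functions, direct sum decompositions and definable categories. In Section \ref{sec examples} we give examples of abelian categories and of rigid additive categories which cannot be embedded in a tensor category.

\section{Preliminaries}

\subsection{Tensor categories}

\begin{definition}
A \textbf{tensor category} is a skeletally small abelian category with an additive symmetric monoidal structure in which every object $X$ has a dual $X^{\vee}$. We denote the unit by $\one$. We make no assumption on the ring $\End(\one)$, and the zero category is allowed.
\end{definition}

Throughout, $\A$ denotes a tensor category.

\begin{prop}\label{basic} (\cite{DM82}, Propositions 1.16 and 1.17 and Remark 1.18)
The tensor product of $\A$ is exact in each variable. Every subobject of $\one$ is the image of a unique idempotent $e\in\End(\one)$, and $\A$ is the product of the tensor categories $e\A$ and $(1-e)\A$.
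\end{prop}

We call $e\A$ a \textbf{factor} of $\A$. The \textbf{support} of $X$, written $\supp X$, is the image of the evaluation $X\otimes X^{\vee}\to\one$. By the triangle identities it corresponds to the smallest factor containing $X$. If $\supp X=\one$, then evaluation is an epimorphism, coevaluation is a monomorphism and $X\otimes-$ is faithful.

For a subobject $S\subseteq V$ we put $S^{\perp}=(V/S)^{\vee}\subseteq V^{\vee}$. This defines an order-reversing bijection between the subobjects of $V$ and those of $V^{\vee}$. Given $f:V'\to V$, $g:W'\to W$, $S\subseteq V$ and $T\subseteq W$, exactness of the tensor product gives
\begin{equation}\label{preimage}
(f\otimes g)^{-1}(S\otimes W+V\otimes T)=f^{-1}(S)\otimes W'+V'\otimes g^{-1}(T).
\end{equation}

\begin{notation}
We use variables to describe multilinear morphisms and the subobjects they define. For instance, given $\beta:V\otimes W\to Z$, $T\subseteq W$ and $N\subseteq Z$, we write $\{v:\beta(v,T)\subseteq N\}$ for the largest $S\subseteq V$ with $\beta(S\otimes T)\subseteq N$. It is the kernel of the induced morphism $V\to(Z/N)\otimes T^{\vee}$.

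We write $\E(V)=V\otimes V^{\vee}$ for the internal endomorphism algebra of $V$ and $\tr:\E(V)\to\one$ for evaluation. The form $\tr(ab)$ is symmetric and identifies $\E(V)$ with its dual. We put $\dim V=\tr(1)\in\End(\one)$. The trace on a product of algebras is the sum of the traces. For $S,T\subseteq V$ we put
\[ [S,T]=\{\varphi\in\E(V):\varphi(S)\subseteq T\}. \]
Note that $T\otimes S^{\perp}=[V,T]\cap[S,0]$.
\end{notation}

The next lemma is well known.

\begin{lemma}\label{parabolic}
Let $0\to A\to B\to C\to0$ be exact. Put $\mathfrak p=[A,A]$ and $\mathfrak n=A\otimes A^{\perp}$ in $\E(B)$. The algebra morphism $\pi:\mathfrak p\to\E(A)\times\E(C)$ is a trace-preserving epimorphism with kernel $\mathfrak n$. Moreover $\mathfrak n^2=0$, and $\mathfrak p$ is the orthogonal of $\mathfrak n$ for the trace form. In particular, $\dim B=\dim A+\dim C$.
\end{lemma}

\begin{proof}
The algebra $\mathfrak p$ is the kernel of $B\otimes B^{\vee}\to C\otimes A^{\vee}=\mathfrak n^{\vee}$. So it is the orthogonal of $\mathfrak n$, and it equals $A\otimes B^{\vee}+B\otimes A^{\perp}$. On these two subobjects $\pi$ is the projection onto $A\otimes A^{\vee}$ and onto $C\otimes C^{\vee}$ respectively. Both projections have kernel $\mathfrak n$ and commute with evaluation. Clearly $\mathfrak n^2=0$, and the last statement follows from $\pi(1)=(1,1)$.
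\end{proof}

\subsection{Additive relations}

\begin{definition}
A \textbf{relation} from $V$ to $W$ is a subobject $\rho\subseteq V\oplus W$. For $S\subseteq V$ we let $\rho(S)$ be the image in $W$ of $\rho\cap(S\oplus W)$. The converse $\rho^{-1}$ and composites $\sigma\rho$ are defined as usual, and a morphism is identified with its graph. The \textbf{dual relation}, from $V^{\vee}$ to $W^{\vee}$, is
\[ \rho^*=\{(\xi,\eta):\xi(v)=\eta(w)\text{ for }(v,w)\in\rho\}. \]
\end{definition}

\begin{lemma}\label{relations}
Let $\rho$ be a relation from $V$ to $W$.
\begin{enumerate}[label=(\roman*)]
\item For $S\subseteq V$ we have $\rho(S)^{\perp}=\rho^*(S^{\perp})$.
\item For $F\subseteq G\subseteq V$ we have
\[ \rho(G)/\rho(F)\cong\big(F+(G\cap\rho^{-1}(W))\big)\big/\big(F+(G\cap\rho^{-1}(0))\big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The annihilator of $\rho\cap(S\oplus W)$ is $\rho^{\perp}+(S^{\perp}\oplus0)$. Intersecting with $0\oplus W^{\vee}$ gives the result.

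(ii) This does not involve the tensor product, so it can be checked in abelian groups. Both sides are the quotient of $G\cap\rho^{-1}(W)$ by $(F\cap\rho^{-1}(W))+(G\cap\rho^{-1}(0))$.
\end{proof}

A relation $\rho$ on $V$, that is, from $V$ to $V$, induces the relation
\[ \hat\rho=\{(\varphi,\varphi'):(\varphi\oplus\varphi')(\rho)\subseteq\rho\} \]
on $\E(V)$. It contains $(1,1)$, and the relation induced by $\rho^{-1}$ is $\hat\rho^{\,-1}$.

\begin{lemma}\label{hat}
Let $\rho$ be a relation on $V$ and let $S,T\subseteq V$. Then
\begin{enumerate}[label=(\roman*)]
\item $\hat\rho([S,T])\subseteq[\rho(S),\rho(T)]$,
\item $\hat\rho(T\otimes S^{\perp})\supseteq\rho(T)\otimes\rho(S)^{\perp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The action of $\hat\rho\cap([S,T]\oplus\E(V))$ takes $\rho\cap(S\oplus V)$ into $\rho\cap(T\oplus V)$. Now project to the second coordinates, using that a tensor product of epimorphisms is an epimorphism.

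(ii) Consider the morphism $\rho\otimes\rho^*\to\E(V)\oplus\E(V)$ given by
\[ (v,w)\otimes(\xi,\eta)\mapsto(v\otimes\xi,\,w\otimes\eta). \]
The pair on the right sends $(v',w')\in\rho$ to $\xi(v')\,(v,w)$, so the morphism takes values in $\hat\rho$. Restrict it to $v\in T$ and $\xi\in S^{\perp}$. The first coordinate then lies in $T\otimes S^{\perp}$. The second has image $\rho(T)\otimes\rho^*(S^{\perp})$, and Lemma \ref{relations}(i) applies.
\end{proof}

\subsection{Sets in a tensor category}

\begin{definition}
A commutative algebra $(R,\mu)$ in $\A$ is \textbf{\'etale} if there exists $c:\one\to R\otimes R$ with $\mu(c)=1$ and $(a\otimes1)c=(1\otimes a)c$. An \textbf{$\A$-set} is an object $\Omega$ of the opposite of the category of \'etale algebras, and $\cO(\Omega)$ denotes the corresponding algebra. The terminal $\A$-set $*$ has $\cO(*)=\one$, and a \textbf{point} of $\Omega$ is a map $*\to\Omega$. We write $\A_{\Omega}$ for the category of $\cO(\Omega)$-modules in $\A$.
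\end{definition}

Tensor products, finite products and quotients of \'etale algebras are \'etale. So $\A$-sets have finite limits and finite disjoint unions.

The category $\A_{\Omega}$ is abelian and is symmetric monoidal under $\otimes_{\cO(\Omega)}$. Free modules $\cO(\Omega)\otimes X$ have duals, and $c$ exhibits each module $M$ as a summand of $\cO(\Omega)\otimes M$. Hence $\A_{\Omega}$ is a tensor category. By Proposition \ref{basic}, base change $\A_{\Omega}\to\A_{\Omega'}$ along any map $\Omega'\to\Omega$ is an exact monoidal functor.

The same proposition shows that every ideal of $\cO(\Omega)$ is generated by an idempotent $\one\to\cO(\Omega)$. We call the $\A$-sets given by the quotients of $\cO(\Omega)$ the \textbf{subsets} of $\Omega$. They form a Boolean algebra. The support of an object of $\A_{\Omega}$ is a subset of $\Omega$. The \textbf{zero set} of a morphism $N\to\cO(\Omega)$ in $\A$ is the subset given by the quotient by the ideal which its image generates.

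\begin{lemma}\label{logic}
Every map of $\A$-sets has an image, which is a subset of its codomain and is stable under pullback. A monomorphism of $\A$-sets is an isomorphism onto its image. Thus the $\A$-sets form a Boolean coherent category.
\end{lemma}

\begin{proof}
Given $\Omega'\to\Omega$, regard $\cO(\Omega')$ as an object of $\A_{\Omega}$. Its support is the smallest subset of $\Omega$ through which the map factors, and supports commute with base change. Suppose the map is a monomorphism with image $\Omega$. Then $\cO(\Omega)\to\cO(\Omega')$ becomes an isomorphism under the faithful exact functor $\cO(\Omega')\otimes_{\cO(\Omega)}-$, so it is an isomorphism. Finally, Boolean operations on idempotents commute with pullback.
\end{proof}

\begin{remark}\label{reasoning}
By Lemma \ref{logic}, classical first-order reasoning is valid for $\A$-sets (\cite{J02}, Sections D1.2 and D1.3). We use it as follows. The phrase `let $i\in\Omega$' means that we pass to $\A_{\Omega}$, where the diagonal provides a point $i$ of the base change of $\Omega$. Anything proved for all tensor categories holds there.

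All our constructions use only tensor products, duals, finite limits and finite colimits, so they commute with base change. Hence an object $X_i$ constructed from $i$ is an object of $\A_{\Omega}$, and the condition $X_i=0$ defines a subset of $\Omega$, the complement of the support. The same holds for inclusions of subobjects and equalities of morphisms. A case distinction means a decomposition of the ambient category into factors, and a contradiction means that the ambient category is zero.
\end{remark}

\section{The positivity theorem}\label{sec main}

We write $K_0(\A)$ for the Grothendieck group of the abelian category $\A$. Its relations come from all short exact sequences, and it is a ring under the tensor product. This section is devoted to the following result.

\begin{theorem}\label{main}
Let $\A$ be a tensor category and let $Y\in\A$. If $[Y]=0$ in $K_0(\A)$, then $Y=0$.
\end{theorem}

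The proof is spread over the next five subsections.

\subsection{The pigeonhole principle}

\begin{theorem}\label{mono}
An endomorphism $f:X\to X$ in a tensor category which is a monomorphism or an epimorphism is an isomorphism.
\end{theorem}

\begin{proof}
By duality we may suppose that $f$ is a monomorphism. Assume that $\coker f\neq0$. Additivity of dimension shows only that $\coker f$ has dimension zero, so we will construct another such endomorphism whose cokernel is $\one$.

Put $M=X\otimes X^{\vee}$, let $g=f\otimes\id$ and let $u:\one\to M$ be coevaluation. Then $g$ is a monomorphism with cokernel $\overline M=(\coker f)\otimes X^{\vee}$. The composite $\bar u:\one\to\overline M$ corresponds to the projection $X\to\coker f$, so it is non-zero. After passing to a non-zero factor of $\A$, we may assume that $\bar u$ is a monomorphism.

Let $N$ be the cokernel of the endomorphism $d=g\otimes\id-\id\otimes g$ of $M\otimes M$. Then $g\otimes\id$ and $\id\otimes g$ induce the same endomorphism $h$ of $N$. Now $d$ acts on the exact sequence
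\[ 0\to M\otimes M\xrightarrow{\id\otimes g}M\otimes M\to M\otimes\overline M\to0, \]
and on the last term it acts as the monomorphism $g\otimes\id$. The snake lemma gives an exact sequence
\[ 0\to N\xrightarrow{h}N\to\overline M\otimes\overline M\to0. \]

Let $\delta:M\to N$ be induced by $\id\otimes u-u\otimes\id$ and put $Z=\ker\delta$. We have $\delta g=h\delta$. So $Z$ is stable under $g$, and $g$ is a monomorphism on $M/Z\subseteq N$. Therefore $Z/gZ$ embeds in $\overline M$. Its image contains $\im\bar u$, because $\delta u=0$.

On the other hand, this image is killed by $\id\otimes\bar u-\bar u\otimes\id:\overline M\to\overline M\otimes\overline M$. Let $Q=\coker\bar u$. Composing with the projection to $Q\otimes\overline M$, we see that the image is killed by
\[ \overline M\to Q\xrightarrow{\id\otimes\bar u}Q\otimes\overline M. \]
The second arrow is a monomorphism, so the image equals $\im\bar u$.

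We have obtained an exact sequence $0\to Z\to Z\to\one\to0$. By Lemma \ref{parabolic}, $\dim Z=\dim Z+1$. So $\one=0$, a contradiction.
\end{proof}

\begin{cor}\label{php}
An injective map from an $\A$-set to itself is bijective.
\end{cor}

\begin{proof}
By Lemma \ref{logic}, the corresponding endomorphism of the \'etale algebra is an epimorphism in $\A$.
\end{proof}

\subsection{Clocks}

\begin{definition}
A \textbf{successor structure} is an $\A$-set $L$ with a point $0$, a subset $L^{\circ}$ and an injective map $s:L^{\circ}\to L$ whose image does not contain $0$. It is a \textbf{clock} if
\[ \partial_L:\cO(L)\to\one\oplus\cO(L^{\circ}),\qquad u\mapsto\big(u(0),\;u\circ s-u|_{L^{\circ}}\big) \]
is a monomorphism.
\end{definition}

In finite-dimensional vector spaces, the clocks are the sets $\{0,\ldots,n\}$ with the usual successor. Clocks are preserved by base change.

\begin{lemma}\label{component}
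Let $\Omega$ be a successor structure and let $L$ be the zero set of $\ker\partial_{\Omega}$. Then $0\in L$, and for $x\in\Omega^{\circ}$ we have $x\in L$ if and only if $sx\in L$. With $L^{\circ}=L\cap\Omega^{\circ}$, the subset $L$ is a clock.
\end{lemma}

\begin{proof}
On $\ker\partial_{\Omega}$, evaluation at $0$ vanishes and the morphisms $u\mapsto u\circ s$ and $u\mapsto u|_{\Omega^{\circ}}$ agree. This gives the first two statements. They imply that $\partial_L$ is a direct summand of $\partial_{\Omega}$. So $\ker\partial_L$ is contained in $\ker\partial_{\Omega}$ and therefore vanishes on $L$. As it lies in $\cO(L)$, it is zero.
\end{proof}

We call $L$ the \textbf{component} of $0$ in $\Omega$.

\begin{prop}\label{induction}
Let $L$ be a clock.
\begin{enumerate}[label=(\roman*)]
\item The subset $L\setminus L^{\circ}$ consists of a single point $\omega$, and $s(L^{\circ})=L\setminus\{0\}$.
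\item If $U\subseteq L$ satisfies $0\in U$ and $s(U\cap L^{\circ})\subseteq U$, then $U=L$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $T=L\setminus L^{\circ}$. In a factor of $\A$ where $T$ is empty, $s$ is an injection $L\to L$ which misses $0$. Such a factor is zero by Corollary \ref{php}. Thus the unit $\one\to\cO(T)$ is a monomorphism, and we have monomorphisms
\[ \cO(L)\xrightarrow{\partial_L}\one\oplus\cO(L^{\circ})\to\cO(T)\oplus\cO(L^{\circ})=\cO(L). \]
The composite is invertible by Theorem \ref{mono}. So $\cO(T)=\one$ and $T$ is a point $\omega$. Extending $s$ by $\omega\mapsto0$ gives an injection $L\to L$, which is bijective by Corollary \ref{php}.

(ii) Put $W=L\setminus U$. By (i), every element of $W$ has a predecessor, which must lie in $W$. So $s^{-1}$ is an injection $W\to W$, and hence a bijection. Thus for $x\in L^{\circ}$ we have $x\in W$ if and only if $sx\in W$. The idempotent defining $W$ is therefore killed by $\partial_L$, and $W$ is empty.
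\end{proof}

By Remark \ref{reasoning}, part (ii) allows us to prove statements about objects depending on $i\in L$ by induction on $i$.

The $\A$-set $*$ is a clock, with $0=\omega$. If $L$ is a clock, then so is $L^+=L\sqcup*$, where the new point is the successor of $\omega$. The kernel of $u\mapsto u\circ s-u|_{L^{\circ}}$ is $\one\subseteq\cO(L)$, since $\partial_L$ kills $u-u(0)$ for $u$ in this kernel. So $L^{\op}=(L,\omega,s^{-1})$ is a clock as well, and we may also argue by descending induction.

\begin{lemma}\label{segments}
Let $L$ be a clock. For $i\in L$, let $L_i$ be the component of $0$ for the restriction of $s$ to $L^{\circ}\setminus\{i\}$. Then $L_i$ has last point $i$. Moreover $L_0=*$, $L_{\omega}=L$, and $L_{si}=(L_i)^+$ for $i\in L^{\circ}$.
\end{lemma}

\begin{proof}
By Proposition \ref{induction}(ii), a component is the smallest subset which contains $0$ and is closed under the successor. This gives $L_0=\{0\}$ and $L_{\omega}=L$.

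Suppose that $i\in L_i$ and $i\in L^{\circ}$. Then $i$ is the last point of $L_i$. Every non-zero point of $L_i$ is the successor of a point other than $i$, so $si\notin L_i$. Induction on $L_i$ now gives $L_i\subseteq L_{si}$, and therefore $si\in L_{si}$. Conversely, $L_i\cup\{si\}$ is closed under $s$ away from $si$, so it contains $L_{si}$. Thus $L_{si}=(L_i)^+$. In particular, $i\in L_i$ holds for all $i$ by induction.
\end{proof}

\begin{lemma}\label{reversal}
Every clock $L$ is isomorphic to $L^{\op}$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $(0,\omega)$ in $L\times L$ for the successor $(a,b)\mapsto(sa,s^{-1}b)$, defined when $a\neq\omega$ and $b\neq0$. Let $p_1,p_2:K\to L$ be the projections.

A point of $p_1^{-1}(0)$ has no predecessor, so it is $(0,\omega)$. A point of $p_1^{-1}(sa)$ is the successor of a point of $p_1^{-1}(a)$. By induction $p_1$ is injective, and similarly so is $p_2$.

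The last point $(a,b)$ of $K$ has $a=\omega$ or $b=0$. The cases are symmetric, so assume that $a=\omega$. Then every point of $K$ whose first coordinate is not $\omega$ has a successor, and $p_1$ is surjective by induction. The map $r=p_2p_1^{-1}:L\to L$ is injective, hence bijective. It satisfies $r(0)=\omega$ and $r(si)=s^{-1}r(i)$ for $i\neq\omega$. In particular $r(i)\neq0$ for $i\neq\omega$, so $r(\omega)=0$. Thus $r$ is the required isomorphism.
\end{proof}

\subsection{Iterating a relation along a clock}

\begin{definition}
Let $\rho$ be a relation on $V$ and let $L$ be a clock. The relation $\rho^L$ on $V$ is the image of
\[ \{v\in\cO(L)\otimes V:(v|_{L^{\circ}},\,v\circ s)\in\cO(L^{\circ})\otimes\rho\} \]
under $v\mapsto(v(0),v(\omega))$. We put $\rho^{-L}=(\rho^{-1})^L$, and for $i\in L$ we put $\rho^{\pm i}=\rho^{\pm L_i}$.
\end{definition}

Directly from the definition, $\rho^{L^+}=\rho\,\rho^L$ and $(\rho^L)^{-1}=(\rho^{-1})^{L^{\op}}$. So Lemmas \ref{segments} and \ref{reversal} give
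\[ \rho^0=\id,\qquad\rho^{si}=\rho\,\rho^i,\qquad\rho^{\omega}=\rho^L,\qquad(\rho^L)^{-1}=\rho^{-L}. \]
By induction, $\rho^i(0)\subseteq\rho(\rho^i(0))$ and $\rho(\rho^i(V))\subseteq\rho^i(V)$ for all $i\in L$.

The next lemma plays the role of overspill in non-standard arithmetic. Its point is that $U$ does not depend on $L$.

\begin{lemma}\label{overspill}
Let $\tau$ be a relation on $P$, with first and second projections $p,q:\tau\to P$, and let $\chi:P\to\one$ be a morphism. Put
\[ Z=\ker(p\otimes q-q\otimes p:\tau\otimes\tau\to P\otimes P),\qquad U=(\chi q\otimes q)(Z)\subseteq P. \]
If $L$ is a clock such that $\chi(\tau^{-L}(0))=0$ and $\chi(\tau(0)\cap\tau^{-L}(P))=\one$, then
\[ \tau^{L^+}(0)\subseteq U\subseteq\tau^{L^+}(P). \]
\end{lemma}

\begin{proof}
For the second inclusion, put $D_i=\tau^{-i}(0)$, $B_i=\tau^i(P)$ and $H=(p\otimes q)(Z)=(q\otimes p)(Z)$. We claim that
\[ H\subseteq D_i\otimes P+P\otimes B_i \]
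for all $i\in L$. This holds for $i=0$, as $B_0=P$. If it holds for $i$, then (\ref{preimage}) applied to $q\otimes p$ gives
\begin{equation}\label{Zbound}
Z\subseteq q^{-1}(D_i)\otimes\tau+\tau\otimes p^{-1}(B_i).
\end{equation}
Applying $p\otimes q$ gives the claim for $si$. So (\ref{Zbound}) holds for $i=\omega$. Now apply $\chi q\otimes q$. Since $\chi(D_{\omega})=0$, we obtain $U\subseteq\tau(B_{\omega})$.

For the first inclusion, put $A_i=\tau^{-i}(P)$ and $R_i=\tau^i(0)$. Descending induction gives $A_{\omega}\subseteq A_i$, so $\chi(\tau(0)\cap A_i)=\one$ for all $i$. Let $N$ be the image of
\[ (p\otimes q-q\otimes p,\;\chi q\otimes q):\tau\otimes\tau\to(P\otimes P)\oplus P, \]
so that $N\cap(0\oplus P)=0\oplus U$.

Suppose that $(A_i\otimes R_i)\oplus0\subseteq N$, as is the case for $i=0$. Put $W=q^{-1}(A_i)\otimes p^{-1}(R_i)$. Since $(q\otimes p)(W)\subseteq A_i\otimes R_i$, we get
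\begin{equation}\label{inN}
(p\otimes q,\;\chi q\otimes q)(W)\subseteq N.
\end{equation}
On the subobject $(\ker p\cap q^{-1}(A_i))\otimes p^{-1}(R_i)$ of $W$, the first coordinate vanishes and the second has image $\chi(\tau(0)\cap A_i)\otimes\tau(R_i)=\tau(R_i)$. Hence $\tau(R_i)\subseteq U$.

On all of $W$ the second coordinate lies in $\tau(R_i)$. So (\ref{inN}) now shows that $N$ contains
\[ (p\otimes q)(W)\oplus0=(\tau^{-1}(A_i)\otimes\tau(R_i))\oplus0. \]
Our supposition therefore passes from $i$ to $si$. It holds for $i=\omega$ by induction, and so $\tau(R_{\omega})\subseteq U$.
\end{proof}

\subsection{The termination theorem}

\begin{theorem}\label{termination}
Let $\rho$ be a relation on $V$ and let $F\subseteq G\subseteq\rho(0)$ be subobjects with $G/F\cong\one$. Then there is a clock $L$ such that $\rho^L(F)=\rho^L(G)$.
\end{theorem}

The hypotheses give a chain $F\subseteq G\subseteq\rho(F)\subseteq\rho(G)\subseteq\cdots$, so the theorem is clear when $V$ has finite length. In general we will build an $\A$-set which has a point for every non-zero step $\rho^L(G)/\rho^L(F)$, and take a component of it.

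\begin{notation}
Fix $\rho$, $F$ and $G$ as in Theorem \ref{termination}. For a clock $L$ put
\[ F_L=\rho^L(F),\quad G_L=\rho^L(G),\quad P_L=[F_L,F_L]\cap[G_L,G_L],\quad I_L=G_L\otimes F_L^{\perp}. \]
Then $P_L$ is a subalgebra of $\E(V)$ and $I_L$ is a two-sided ideal of $P_L$.

By Lemma \ref{relations}(ii), $G_L/F_L$ is a subquotient of $\one$. We call $L$ \textbf{live} if $G_L/F_L$ has support $\one$, in which case it is isomorphic to $\one$. The clock $*$ is live. By the same lemma, if $L^+$ is live then so is $L$.

For live $L$, the action on $G_L/F_L$ defines an algebra morphism $\chi_L:P_L\to\one$. Its restriction to $I_L$ is the composite
\[ G_L\otimes F_L^{\perp}\to(G_L/F_L)\otimes(G_L/F_L)^{\vee}\to\one. \]
This restriction is an epimorphism and agrees with the trace. Hence
\begin{equation}\label{tracechi}
\tr(ab)=\chi_L(a)\chi_L(b)\qquad\text{for }a\in I_L,\ b\in P_L.
\end{equation}

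Finally, put $P=P_*$, $\chi=\chi_*$ and $\tau=\hat\rho\cap(P\oplus P)$. Let $U\subseteq P$ be the subobject defined from $\tau$ and $\chi$ in Lemma \ref{overspill}.
\end{notation}

\begin{lemma}\label{steps}
We have $0\oplus I_*\subseteq\tau$. For every clock $L$ we have $I_L\subseteq P$ and $I_{L^+}\subseteq\tau(I_L)$. If $L$ is live, then $I_L\subseteq U\subseteq P_L$.
\end{lemma}

\begin{proof}
We have $I_*\subseteq P$, and $I_*$ maps $V$ into $G\subseteq\rho(0)$. This gives the first statement. As $F_{L^+}\supseteq\rho(0)\supseteq G$, the ideal $I_{L^+}$ kills $G$ and so lies in $P$. Thus $I_L\subseteq P$ for every clock $L$, by Lemma \ref{segments}. Lemma \ref{hat}(ii) now gives $I_{L^+}\subseteq\tau(I_L)$.

By induction, using Lemma \ref{hat}(i) for the last inclusion, we obtain
\[ I_L\subseteq\tau^{L^+}(0),\qquad\tau^{L^+}(P)\subseteq\tau^L(P)\subseteq P_L. \]
So it suffices to check the hypotheses of Lemma \ref{overspill} when $L$ is live. Put $A_i=\rho^{-i}(V)$ and $D_i=\rho^{-i}(0)$. Lemma \ref{relations}(ii), applied to $\rho^L$, shows that
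\begin{equation}\label{live}
G=F+(G\cap A_{\omega}),\qquad G\cap D_{\omega}\subseteq F.
\end{equation}

By Lemma \ref{hat}(i) for $\rho^{-1}$ and induction, $\tau^{-i}(0)\subseteq P\cap[A_i,D_i]$. By (\ref{live}), $\tau^{-L}(0)$ therefore maps $G$ into $F$. That is, $\chi(\tau^{-L}(0))=0$.

Next we show by induction that
\[ P\cap(A_i\otimes D_i^{\perp})\subseteq\tau^{-i}(P). \]
This is clear for $i=0$. Assume it for $i\in L^{\circ}$ and put $J=A_i\otimes(D_i+\rho(0))^{\perp}$. Then $J$ kills $G$, so $J\subseteq P$ and hence $J\subseteq\tau^{-i}(P)$. Since $\rho^{-1}(D_i+\rho(0))=\rho^{-1}(D_i)=D_{si}$, Lemma \ref{hat}(ii) for $\rho^{-1}$ gives $A_{si}\otimes D_{si}^{\perp}\subseteq\hat\rho^{\,-1}(J)$. Intersecting with $P$ gives the statement for $si$.

It follows that
\[ (G\cap A_{\omega})\otimes(F+D_{\omega})^{\perp}\subseteq I_*\cap(A_{\omega}\otimes D_{\omega}^{\perp})\subseteq\tau(0)\cap\tau^{-L}(P). \]
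By (\ref{live}), the morphism $G\cap A_{\omega}\to G/F$ is an epimorphism and $G/F\to V/(F+D_{\omega})$ is a monomorphism. So $\chi$ maps the left-hand side onto $\one$.
\end{proof}

\begin{lemma}\label{points}
There is a successor structure $\Omega$, together with a point $x_L$ of $\Omega$ for each live clock $L$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The initial point of $\Omega$ is $x_*$.
\item If $L^+$ is live, then $x_L\in\Omega^{\circ}$ and $s(x_L)=x_{L^+}$.
\end{enumerate}
The point $x_L$ depends only on the isomorphism class of $L$, and the construction commutes with base change.
\end{lemma}

\begin{proof}
We first construct $\Omega$. Let $U'\subseteq\E(V)$ be the sum of $U$ and the image of the unit, and consider the subalgebra
\[ \Lambda=\{a\in\E(V):aU'\subseteq U'\}. \]
It is contained in $U'$. If $L$ is live, then $U'\subseteq P_L$ and so $I_LU'\subseteq I_L\subseteq U'$, by Lemma \ref{steps}. Therefore
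\[ I_L\subseteq\Lambda\subseteq P_L. \]

Let $\mathfrak r=\{a\in\Lambda:\tr(a\Lambda)=0\}$. This is a two-sided ideal of $\Lambda$, and we put $D=\Lambda/\mathfrak r$. The trace form gives a monomorphism $D\to D^{\vee}$ which is its own dual, and hence an isomorphism. Let $c:\one\to D\otimes D$ be the inverse form. Then $(a\otimes1)c=c(1\otimes a)$, since pairing the second factor of either side with $z$ gives $az$. Let $R$ be the quotient of $D$ by the ideal generated by the commutators and by $\mu(c)-1$. The image of $c$ shows that $R$ is \'etale. We define $\Omega$ by $\cO(\Omega)=R$.

Now let $L$ be live. Since $\chi_L(I_L)=\one$, equation (\ref{tracechi}) shows that $\chi_L$ vanishes on $\mathfrak r$. So $\chi_L$ is defined on $D$. The same equation shows that $I_L\cap\ker\chi_L\subseteq\mathfrak r$. So the morphism $I_L\to D$ equals $e_L\circ\chi_L$ for a unique $e_L:\one\to D$. Using (\ref{tracechi}) and the fact that $I_L$ is an ideal, we obtain
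\[ \chi_L(e_L)=1,\qquad\tr(be_L)=\chi_L(b),\qquad be_L=\chi_L(b)e_L\qquad\text{for }b\in D. \]
The second identity gives $(\id\otimes\chi_L)(c)=e_L$, and hence $\chi_L(\mu(c))=1$. Thus $\chi_L$ factors through $R$ and defines a point $x_L$ of $\Omega$. By the first and third identities, the image of $e_L$ in $R$ is the idempotent which defines the subset $\{x_L\}$.

It remains to define the successor. Let $\Gamma\subseteq\Omega\times\Omega$ be the zero set of
\[ \gamma:\tau\cap(\Lambda\oplus\Lambda)\to R\otimes R,\qquad(\varphi,\varphi')\mapsto\varphi\otimes1-1\otimes\varphi'. \]
Define $s(x)=y$ to mean that $(x,y)\in\Gamma$ and that, for all $(x',y')\in\Gamma$, we have $x'=x$ if and only if $y'=y$. This is an injective map $s$ on a subset $\Omega^{\circ}$ of $\Omega$.

Since $0\oplus I_*\subseteq\tau$, the idempotent $1\otimes e_*$ vanishes on $\Gamma$. So $x_*$ is not in the image of $s$, and $(\Omega,x_*,s)$ is a successor structure.

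Suppose that $L^+$ is live. For $(\varphi,\varphi')\in\tau\cap(\Lambda\oplus\Lambda)$, the pair $(\varphi-\chi_L(\varphi),\,\varphi'-\chi_L(\varphi))$ lies in $\hat\rho$, and its first entry lies in $[G_L,F_L]$. By Lemma \ref{hat}(i), its second entry lies in $[G_{L^+},F_{L^+}]$. Thus
\[ \chi_{L^+}(\varphi')=\chi_L(\varphi), \]
which says that $(x_L,x_{L^+})\in\Gamma$. It also shows that on $\tau\cap(I_L\oplus I_{L^+})$ we have
\[ \gamma(\varphi,\varphi')=\chi_{L^+}(\varphi')\,(e_L\otimes1-1\otimes e_{L^+}). \]
By Lemma \ref{steps}, this subobject projects onto $I_{L^+}$, which $\chi_{L^+}$ maps onto $\one$. So $e_L\otimes1-1\otimes e_{L^+}$ vanishes on $\Gamma$. That is, for $(x',y')\in\Gamma$ we have $x'=x_L$ if and only if $y'=x_{L^+}$. Hence $s(x_L)=x_{L^+}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{termination}.}
Let $\Omega$ be as in Lemma \ref{points} and let $K$ be the component of $x_*$. We claim that $F_{K^+}=G_{K^+}$. Pass to the factor of $\A$ given by the support of $G_{K^+}/F_{K^+}$. There $K^+$ is live, and we must derive a contradiction.

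The clock $K$ is live, and by descending induction so is $K_i$ for every $i\in K$. We have $x_{K_i}=i$ for all $i\in K$. Indeed, this holds for the initial point, and if it holds for $i\in K^{\circ}$ then
\[ x_{K_{si}}=x_{(K_i)^+}=s(x_{K_i})=si. \]
In particular, $x_K$ is the last point of $K$, which does not lie in $K^{\circ}=K\cap\Omega^{\circ}$. But $K^+$ is live, so $x_K\in\Omega^{\circ}$. This is the required contradiction.
\hspace*{3mm}$\Box$\vspace{9pt}

\subsection{Completing the proof}\label{sec complete}

We now turn an object of class zero into a relation which violates Theorem \ref{termination}. We need the following criterion of Heller \cite{H65}.

\begin{lemma}\label{heller}
If $[Y]=0$ in $K_0(\A)$, then there are exact sequences
\[ 0\to A\to B\to C\to0\qquad\text{and}\qquad0\to A\to B\oplus Y\to C\to0. \]
\end{lemma}

\begin{proof}
Collecting the defining relations of $K_0(\A)$ according to their sign, we find exact sequences $0\to A_j\to B_j\to C_j\to0$, for $j=1,2$, and an isomorphism
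\[ Y\oplus A_1\oplus C_1\oplus B_2\cong B_1\oplus A_2\oplus C_2. \]
Call this object $B$, and put $A=Y\oplus A_1\oplus A_2$ and $C=C_1\oplus C_2$. The left-hand description of $B$ gives the first sequence and the right-hand description gives the second.
\end{proof}

In the rest of this subsection, $V$ and $W$ denote finite products of algebras of the form $\E(X)$. We identify them with their duals by the trace form. We give the algebra $V\times\one$ the form $\langle(v,t),(v',t')\rangle=\tr(vv')-tt'$.

\begin{definition}
A subobject $S\subseteq V\times\one$ is \textbf{good} if each of $S$ and $S^{\perp}$ is closed under multiplication and has zero intersection with $0\times\one$.

A relation $\sigma$ from $V$ to $W$ is \textbf{admissible} if $\sigma$ and $\sigma^*$ are closed under multiplication in $V\times W$, and each of $\sigma^{-1}(0)$ and $(\sigma^*)^{-1}(0)$ has square zero.
\end{definition}

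For $S\subseteq V\times\one$, let $G(S)$ be the projection of $S$ to $V$ and let $F(S)=S\cap V$. We write $\sigma S$ for $(\sigma\oplus\id_{\one})(S)$. Then
\begin{equation}\label{FG}
F(\sigma S)=\sigma(F(S)),\qquad G(\sigma S)=\sigma(G(S)).
\end{equation}

\begin{lemma}\label{good}
Let $S\subseteq V\times\one$ be good.
\begin{enumerate}[label=(\roman*)]
\item We have $G(S)/F(S)\cong\one$.
\item If $\sigma$ is admissible, then $\sigma S$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The projection $S\to G(S)$ is an isomorphism. So $G(S)/F(S)$ is isomorphic to the projection $J$ of $S$ to $\one$. As $0\times J^{\perp}\subseteq S^{\perp}$, we have $J^{\perp}=0$ and $J=\one$.

(ii) By Lemma \ref{relations}(i), $(\sigma S)^{\perp}=\sigma^*S^{\perp}$. So by symmetry it is enough to check the two conditions for $\sigma S$. It is closed under multiplication because $\sigma$ and $S$ are. Put $T=S\cap(\sigma^{-1}(0)\times\one)$ and let $J$ be the projection of $T$ to $\one$. Then $\sigma S\cap(0\times\one)=0\times J$. Now $\sigma^{-1}(0)$ has square zero, while $J^2=J$ by Proposition \ref{basic}. Hence $0\times J=T^2\subseteq S$, and $J=0$.
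\end{proof}

\begin{lemma}\label{admissible}
The following relations are admissible.
\begin{enumerate}[label=(\roman*)]
\item The relations $\alpha=\{(v,(v,w))\}$ and $\iota=\{(v,(v,0))\}$ from $V$ to $V\times W$.
\item For an exact sequence $0\to A\to B\to C\to0$, the relation $\lambda=\{(b,\pi(b)):b\in\mathfrak p\}$ from $\E(B)$ to $\E(A)\times\E(C)$ given by Lemma \ref{parabolic}, and its converse.
\end{enumerate}
\end{lemma}

\begin{proof}
All these relations are closed under multiplication. For (i), note that $\alpha^*=\iota$, $\iota^*=\alpha$ and $\alpha^{-1}(0)=\iota^{-1}(0)=0$.

For (ii), we have $\lambda^{-1}(0)=\mathfrak n$ and $\lambda(0)=0$. So it suffices to show that $\lambda^*=\lambda$. As $\pi$ preserves products and traces, $\lambda\subseteq\lambda^*$. Conversely, if $(x,y)\in\lambda^*$, then $x$ is orthogonal to $\mathfrak n$ and so $x\in\mathfrak p$. Then $y-\pi(x)$ is orthogonal to $\pi(\mathfrak p)=\E(A)\times\E(C)$, so $y=\pi(x)$.
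\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that $[Y]=0$ and $Y\neq0$. After passing to a non-zero factor, we may assume that $\supp Y=\one$. The object $Y\otimes Y^{\vee}$ also has class zero, and it contains $\one$. Replacing $Y$ by it, and using Lemma \ref{heller}, we have exact sequences
\[ \begin{array}{ll}
0\to\one\to Y\to Y'\to0, &\qquad 0\to B\to B\oplus Y\to Y\to0,\\[2pt]
0\to A\to B\oplus Y\to C\to0, &\qquad 0\to A\to B\to C\to0.
\end{array} \]
Let $\lambda_0,\lambda_1$ be the relations attached to the sequences in the first row, and let $\lambda_2,\lambda_3$ be those attached to the second row. Put
\[ \kappa=\lambda_3^{-1}\lambda_2\lambda_1^{-1}, \]
a relation from $\E(B)\times\E(Y)$ to $\E(B)$. Let $\rho=\kappa\alpha$, where $\alpha$ is the relation from $\E(B)$ to $\E(B)\times\E(Y)$ of Lemma \ref{admissible}. Then $\rho$ is a relation on $\E(B)$ which is a composite of admissible relations, and
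\[ \rho(0)=\kappa(0\times\E(Y)). \]

The diagonal $\Delta\subseteq\E(\one)\times\one$ is its own orthogonal, so it is good. Apply to it in turn the inclusion $\E(\one)\to\E(\one)\times\E(Y')$, the relation $\lambda_0^{-1}$, the inclusion $\E(Y)\to\E(B)\times\E(Y)$ and the relation $\kappa$. By Lemmas \ref{good} and \ref{admissible}, the result is a good subobject $S\subseteq\E(B)\times\one$. Put $F=F(S)$ and $G=G(S)$. Then $G/F\cong\one$ and $G\subseteq\rho(0)$.

Let $L$ be any clock, and for $i\in L$ put $S_i=(\rho\oplus\id_{\one})^i(S)$. By induction, using Lemma \ref{good}(ii) and (\ref{FG}), the subobject $S_i$ is good and satisfies $F(S_i)=\rho^i(F)$ and $G(S_i)=\rho^i(G)$. Hence
\[ \rho^L(G)/\rho^L(F)\cong\one. \]
Taking $L$ as in Theorem \ref{termination} gives $\one=0$, a contradiction.
\hspace*{3mm}$\Box$\vspace{9pt}

\begin{remark}
Rigidity cannot be weakened to exactness of the tensor product. The vector spaces of countable dimension over a field form an object of $\mathbb{ABEX}^{\otimes}$ whose Grothendieck group is zero. We do not know whether Theorem \ref{main} holds without the symmetry.
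\end{remark}

\section{Finiteness without chain conditions}\label{sec cons}

\subsection{Length functions}

We call a function on the objects of an abelian category \textbf{additive} if it is additive on short exact sequences.

\begin{theorem}\label{length}
Let $\A$ be a tensor category.
\begin{enumerate}[label=(\roman*)]
\item The classes of objects form the positive cone of a partial order on the ring $K_0(\A)$.
\item There is an additive function $\ell$ from $\A$ to a totally ordered abelian group such that $\ell(X)>0$ for all $X\neq0$.
\item For each $X\neq0$ there is an additive function $d:\A\to[0,\infty]$ with $d(X)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The classes of objects are closed under sums and products. If $[X]+[X']=0$, then $X\oplus X'=0$ by Theorem \ref{main}.

(ii) Clearing denominators in the same argument shows that the non-negative rational multiples of classes of objects form a convex cone in $K_0(\A)\otimes\mathbb Q$ which contains no line. It also shows that non-zero objects have non-zero image there. By Zorn's lemma, this cone lies in a maximal convex cone containing no line. Such a cone is the positive cone of a total order, and we take $\ell(X)=[X]$.

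(iii) Put $d(Y)=\inf\{m/n:m,n\geq1,\ n\ell(Y)\leq m\ell(X)\}$, with $\inf\emptyset=\infty$. This is additive because the order is total.
\end{proof}

In general the function $\ell$ is not unique, and we do not claim that it can be chosen to be multiplicative.

\begin{cor}\label{subquotient}
No object of a tensor category is isomorphic to a proper subquotient of itself. For $X\neq0$, the ring $\End(X)$ is stably finite and has a Sylvester matrix rank function.
\end{cor}

\begin{proof}
A proper subquotient has a smaller value of $\ell$. Stable finiteness follows from Theorem \ref{mono} applied to the objects $X^n$. The rank of a matrix $a:X^n\to X^m$ can be taken to be $d(\im a)$, with $d$ as in Theorem \ref{length}(iii).
\end{proof}

\subsection{Fitting's lemma}

\begin{theorem}\label{fitting}
Let $f:X\to X$ be an endomorphism in a tensor category. There is a decomposition $X=X_0\oplus X_1$ into $f$-stable subobjects such that $f$ is invertible on $X_1$ and $f$ has a non-zero kernel on every non-zero $f$-stable subobject of $X_0$. In particular, $1-f$ is invertible on $X_0$.
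\end{theorem}

\begin{proof}
We first find a clock $L$ such that $X_0=f^{-L}(0)$ satisfies $f^{-1}(X_0)=X_0$. Put $K=\ker f$. In the factor where $K=0$ we take $L=*$, so we may assume that $\supp K=\one$.

Let $\rho$ be the relation $(f\otimes\id)^{-1}$ on $X\otimes K^{\vee}$. Let $G=\rho(0)=K\otimes K^{\vee}$ and let $F\subseteq G$ be the kernel of evaluation. Choose $L$ as in Theorem \ref{termination} and put $R_i=f^{-i}(0)$. We claim that
\[ \rho^i(G)=f^{-1}(R_i)\otimes K^{\vee},\qquad R_i=\{x\in X:x\otimes K^{\vee}\subseteq\rho^i(F)\}. \]
For $i=0$, the second equation holds because $-\otimes K^{\vee}$ is faithful and evaluation is a perfect pairing. Both equations pass from $i$ to $si$ on taking preimages, so the claim follows by induction. As $\rho^L(G)=\rho^L(F)$, we obtain $f^{-1}(R_{\omega})\subseteq R_{\omega}$. The reverse inclusion always holds, so $L$ is as required.

Thus $X_0$ is $f$-stable and $f$ is a monomorphism on $X/X_0$. By Theorem \ref{mono}, $f$ is invertible on $X/X_0$. Moreover, if $N\subseteq X$ is $f$-stable and $f$ is a monomorphism on $N$, then induction gives $f^{-i}(0)\cap N=0$ for all $i$. So $X_0\cap N=0$.

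Apply the same construction to $f^{\vee}$ to obtain $X_0'\subseteq X^{\vee}$, and put $X_1=(X_0')^{\perp}$. Then $f$ is invertible on $X_1=(X^{\vee}/X_0')^{\vee}$, so $X_0\cap X_1=0$. Symmetrically $X_0'\cap X_0^{\perp}=0$, which says that $X_0+X_1=X$.

Finally, $f$ is a monomorphism on $\ker(1-f)$. So $1-f$ is a monomorphism on $X_0$, and it is invertible there by Theorem \ref{mono}.
\end{proof}

\begin{cor}
Every endomorphism in a tensor category is the sum of an idempotent and an automorphism which commute. An indecomposable object has a local endomorphism ring. Consequently, a decomposition into finitely many indecomposable objects is unique up to isomorphism and order.
\end{cor}

\begin{proof}
If $e$ is the projection onto $X_0$, then $f-e$ is invertible. If $X$ is indecomposable, it follows that $f$ or $1-f$ is invertible. The last statement is the Krull--Remak--Schmidt theorem.
\end{proof}

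\subsection{Definable categories}

An object $(\mathcal D,\mathcal C,\otimes)$ of $\mathbb{DEF}^{\otimes}$ consists of a closed symmetric monoidal finitely accessible category $\mathcal C$ with products, in which $\mathcal C^{\mathrm{fp}}$ is a monoidal subcategory, and an fp-hom-closed definable subcategory $\mathcal D$ which satisfies the exactness criterion of \cite{W20}. We write $\mathrm{fun}(\mathcal D)$ for the abelian category of additive functors $\mathcal D\to\mathbf{Ab}$ which commute with products and direct limits. In model-theoretic terms its objects are the pp-pairs of $\mathcal D$. Integer-valued additive functions on such categories are studied in \cite{CB94}.

\begin{cor}
Let $(\mathcal D,\mathcal C,\otimes)$ be an object of $\mathbb{DEF}^{\otimes}$ with $\mathcal C^{\mathrm{fp}}$ rigid. Then $\mathrm{fun}(\mathcal D)$ has an additive function to a totally ordered abelian group which is positive on every non-zero functor. In particular, an endomorphism of $F\in\mathrm{fun}(\mathcal D)$ is injective at every object of $\mathcal D$ if and only if it is surjective at every object of $\mathcal D$.
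\end{cor}

\begin{proof}
By (\cite{W20}, Section 3.1), $\mathrm{fun}(\mathcal D)$ has an exact symmetric tensor product for which $A\mapsto(A,-)|_{\mathcal D}$ is a monoidal functor on $(\mathcal C^{\mathrm{fp}})^{\op}$. So every object is the cokernel of a morphism between objects with duals. When the tensor product is exact, such a cokernel has a dual (\cite{BVK22}, Proposition 3.1). Hence $\mathrm{fun}(\mathcal D)$ is a tensor category. Exactness in it is pointwise, so Theorems \ref{length} and \ref{mono} apply.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Modules and coherent sheaves}

Say that an abelian category $\mathscr B$ \textbf{embeds} in a tensor category if it has a faithful exact functor to one. No monoidal structure on $\mathscr B$ is involved. By Theorem \ref{main}, this forces every non-zero object of $\mathscr B$ to have non-zero class in $K_0(\mathscr B)$.

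\begin{example}
Let $R$ be a commutative noetherian algebra over a field. Then $R\hbox{-}\mathrm{mod}$ embeds in a tensor category if and only if $R$ is artinian.

Indeed, if $\mathfrak q$ is a prime which is not maximal, then a non-zero non-unit $x$ of $R/\mathfrak q$ gives a non-zero module $(R/\mathfrak q)/(x)$ of class zero. Conversely, if $R$ is artinian, then each of its local factors has a coefficient field. So $R\hbox{-}\mathrm{mod}$ embeds in a finite product of categories of finite-dimensional vector spaces.
\end{example}

The next example shows that Theorem \ref{main} gives more than Theorem \ref{mono}.

\begin{example}
If $Z$ is a projective variety, then $\mathrm{coh}(Z)$ embeds in an ultrapower of the category of finite-dimensional vector spaces, by $\mathcal F\mapsto(H^0(Z,\mathcal F(n)))_n$. This fails for complete varieties.

Let $Z$ be Hironaka's smooth complete threefold (\cite{H77}, Appendix B, Example 3.4.1), constructed from a line and a conic in $\mathbb P^3$ which meet in two points. In the notation of that reference, the curves $l_0+m_0$ and $l_0'$ are fibres of a flat family over $\mathbb P^1$, and so are $l_0'+m_0'$ and $m_0$. Hence
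\[ [\cO_{l_0+m_0}]=[\cO_{l_0'}],\qquad[\cO_{l_0'+m_0'}]=[\cO_{m_0}]. \]
The kernel of the epimorphism $\cO_{l_0+m_0}\oplus\cO_{l_0'+m_0'}\to\cO_{m_0}\oplus\cO_{l_0'}$ is therefore a non-zero sheaf of class zero. So $\mathrm{coh}(Z)$ embeds in no tensor category. On the other hand, its hom-spaces are finite-dimensional, so it satisfies the conclusion of Theorem \ref{mono}.
\end{example}

\subsection{Euler integration}

Barbieri-Viale and Kahn attach to each rigid additive symmetric monoidal category $\mathcal E$ a universal tensor category $T(\mathcal E)$. They note that $T(\mathcal E)$ can vanish because of a nilpotent endomorphism with non-zero trace (\cite{BVK22}, Theorem 5.1 and Example 5.4). Our results give an obstruction of a different kind.

\begin{example}
Let the objects of $\mathcal E$ be the real semialgebraic sets. A morphism $X\to Y$ is a function $X\times Y\to\mathbb Q$ with finite image and semialgebraic fibres. Composition is matrix multiplication, with summation replaced by integration against the o-minimal Euler characteristic (\cite{vdD98}, Chapter 4). Disjoint union and cartesian product make $\mathcal E$ a rigid additive symmetric monoidal category with $\End(\one)=\mathbb Q$. The trace is integration over the diagonal. Using only the sets definable from the order of $\mathbb R$, and splitting idempotents, one obtains the semisimple Delannoy category of \cite{HSS24}.

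The trace pairing on $\mathcal E$ is non-degenerate, as one sees by pairing with characteristic functions of points. Also, nilpotent endomorphisms have trace zero. To see this, let $a$ be an integer-valued endomorphism of $X$ and let $p$ be prime. The cyclic group of order $p$ acts freely on the complement of the diagonal in $X^p$, with a semialgebraic fundamental domain. Hence $\tr(a^p)\equiv\tr(a)$ modulo $p$. If $a$ is nilpotent, then $\tr(a)$ is divisible by every large prime.

Nevertheless $T(\mathcal E)=0$. The interval $H=(0,1]$ satisfies $H\cong H\oplus H$ and has $\one$ as a summand. By Theorem \ref{mono}, every additive functor from $\mathcal E$ to a tensor category kills $H$, and therefore kills $\one$.
\end{example}

\subsection{Ultraproducts}\label{sec ultra}

Theorem \ref{main} is elementary for ultraproducts of categories of finite-dimensional representations. We finish by showing that not every tensor category can be embedded in such an ultraproduct.

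\begin{prop}
There is a tensor category, with $\End(\one)$ a field of characteristic zero, which has no faithful additive functor to any ultraproduct of linear categories with finite-dimensional hom-spaces.
\end{prop}

\begin{proof}
The small tensor categories in which $\End(\one)$ is a field of characteristic zero are the models of a recursive first-order theory. Let $\mathcal P$ be the set of finite presentations of groups which can only act trivially on objects of such categories. By the completeness theorem, $\mathcal P$ is recursively enumerable.

Let $\mathcal Q$ be the set of finite presentations of groups with no non-trivial finite quotient. Then $\mathcal P\subseteq\mathcal Q$, and the complement of $\mathcal Q$ is recursively enumerable. Bridson and Wilton prove that $\mathcal Q$ is not recursive \cite{BW15}. Hence $\mathcal P\neq\mathcal Q$.

So some finitely presented group $H$ with no non-trivial finite quotient acts non-trivially on an object of such a category $\A$. Finitely generated linear groups are residually finite, by Mal'cev's theorem, so every finite-dimensional representation of $H$ is trivial. Since $H$ is finitely presented, \L o\'s's theorem shows that $H$ acts trivially on every object of an ultraproduct as in the statement. Thus no additive functor from $\A$ to such an ultraproduct is faithful.
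\end{proof}

\end{document}
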